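# Totally geodesic timelike boundaries for the Einstein equations: a proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournodavlos and Smulevici proved local existence and geometric uniqueness for the Einstein vacuum equations with a totally geodesic timelike boundary. We give a short proof of their theorem, for an arbitrary corner angle, that solves no boundary value problem. Its only analytic input is the ordinary Cauchy problem for wave equations.

## 1. Introduction

### The theorem

All objects are $C^\infty$ up to the boundary. A function or tensor is *flat* at a point if it vanishes there together with all its derivatives.

Let $(\Sigma,h,k)$ be a 3-dimensional solution of the vacuum constraint equations, with boundary $S=\partial\Sigma$. No compactness is assumed. Let $\nu$ be the outward unit normal of $S$ in $\Sigma$, and let $\omega\in C^\infty(S)$. A *solution* is a Lorentzian 4-manifold with corners $(M,g)$, together with an embedding of $\Sigma$ that we treat as an inclusion, such that:

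- **(i)** $\partial M=\Sigma\cup\mathcal T$, and these two faces meet in the corner $S$. The future unit normal $n$ of $\Sigma$ points into $M$, and the fundamental forms of $\Sigma$ are $h$ and $k$.
- **(ii)** $\mathcal T$ is timelike and meets $\Sigma$ at the angle $\omega$. That is, along $S$ its outward unit normal is
$$N=-n\sinh\omega+\nu\cosh\omega. \tag{1}$$
- **(iii)** $\operatorname{Ric}(g)=0$, and the second fundamental form $\chi$ of $\mathcal T$ vanishes.

Along $S$ we write $e_0=n\cosh\omega-\nu\sinh\omega$. This is the future unit normal of $S$ in $\mathcal T$.

The corner conditions say that (iii) can be satisfied at the level of Taylor series at $S$. Precisely, call $(M,g)$ a *formal solution* if (i) and (ii) hold and $\operatorname{Ric}(g)$ and $\chi$ are flat on $S$. The data satisfy the *corner conditions* if a formal solution exists near each point of $S$. This hypothesis is plainly necessary for a smooth solution to exist. In [1] the corner conditions are written in a frame, and the Appendix checks that they imply the ones just stated.

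**Theorem** ([1, Theorem 1.1]). *If $(\Sigma,h,k,\omega)$ satisfies the corner conditions, then a solution exists. Any two solutions contain neighbourhoods of $\Sigma$ that are isometric by a map equal to the identity on $\Sigma$.*

An open neighbourhood of $\Sigma$ in a solution is again a solution. The isometry preserves $n$, and hence the orientation determined by $n$ and an orientation of $\Sigma$. So the second assertion is the geometric uniqueness of [1]: any two solutions extend a common one.

### Earlier proofs

The original proof [1] uses a modified ADM system in a parallel frame, energy estimates in anisotropic Sobolev spaces, and a second hyperbolic system for the Ricci curvature and the torsion. Friedrich [3] gave another proof, based on the Friedrich–Nagy boundary value problem [4]. Su [6] has recently studied the same boundary condition in a Hamiltonian formulation, with elliptic gauge equations and a curvature assumption on the initial metric.

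The simplest proof I know of is the later one of Fournodavlos and Smulevici [2], which also covers umbilic boundaries. It works in harmonic coordinates and rests on three initial boundary value problems:

1. a quasilinear problem for the metric, with mixed boundary conditions and a hierarchy of compatibility conditions;
2. a linear problem that propagates the gauge;
3. a linear problem that constructs the coordinates.

It treats $\omega=0$ and refers to [1] for the reduction to that case. The corresponding homogeneous boundary conditions were studied earlier by Szilágyi and Winicour [5], who noted their relation to reflection symmetry.

Anderson and Witten suggested a different route, at least for $\omega=0$: reflect the initial data across $S$ and solve the Cauchy problem [1, Remark 1.9]. To my knowledge this has not been turned into a proof of the theorem. Taken literally, it fails even when $\omega=0$. Consider the slice $\{t=x^3,\ 0\le x<\frac12\}$ of the Minkowski half-space $\{x\ge 0\}$. Its data satisfy all the corner conditions. But $\operatorname{tr}_hk=6x+O(x^5)$ has nonzero normal derivative at $S$, so these data have no smooth symmetric double.

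### What is new

The contribution is a complete proof of the theorem that uses no theory of boundary value problems and derives no estimates. The three problems above are replaced by two elementary lemmas.

- **Lemma 1** is a reflection principle for wave systems whose data are given on a half-slice meeting the mirror at any angle. It follows by solving the ordinary Cauchy problem twice.
- **Lemma 2** says that a vacuum metric is automatically even across a totally geodesic boundary. It therefore applies to every competing solution, which is what makes uniqueness accessible by reflection.

The idea of reflecting is that of Anderson and Witten. The idea of passing to a second slice through $S$ comes from [1, §3.1]. The parity argument in Lemma 2 is of the kind familiar from Fefferman–Graham expansions [10]. The proof uses no result of [1]–[6]. It does not address umbilic boundaries, or the separate Sobolev-space statements about the ADM system in [1].

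## 2. Classical tools

A *wave system* for a vector-valued function $u$ of $z=(t,\xi)\in\mathbb R\times\mathbb R^3$ is an equation
$$P[u]:=G^{\alpha\beta}(z,u)\,\partial_\alpha\partial_\beta u+F(z,u,\partial u)=0,$$
with $G$ Lorentzian. The *Cauchy data* of $u$ on a hypersurface are the values of $u$ and $\partial u$ there. Put $\eta=\operatorname{diag}(-1,1,1,1)$. We use two textbook facts; see [8] or [9, Ch. 10].

**(A) The Cauchy problem.** Smooth Cauchy data on a spacelike hypersurface without boundary determine a unique smooth solution near any given point, on both sides of the hypersurface.

**(B) Finite speed of propagation.** Let $G=G(z)$ satisfy $G(0)=\eta$, and let $c>1$. Consider the part of a solid cone $\{|\xi-\xi_0|\le c|t-t_0|\}$ between its vertex and a base $t=\mathrm{const}$, and suppose it lies sufficiently close to $0$. If a smooth $w$ satisfies
$$|G^{\alpha\beta}\partial_\alpha\partial_\beta w|\le C(|w|+|\partial w|) \tag{2}$$
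there and has zero Cauchy data on the base, then $w=0$ there. The difference of two solutions $u,u'$ of a wave system satisfies (2) with $G=G(z,u(z))$.

We also use two facts of calculus.

**(C) Cauchy data determine Taylor series.** Suppose a second-order system can be solved for $\partial_s^2u$ in terms of the other derivatives, as a wave system can when $\{s=0\}$ is spacelike. Let $u,u'$ satisfy it up to errors that are flat at a point $q\in\{s=0\}$. If their Cauchy data on $\{s=0\}$ agree to infinite order at $q$, then $u-u'$ is flat at $q$. To see this, differentiate the equation and induct on the number of $s$-derivatives.

**(D) Cutting off flat functions.** Let $v$ be smooth and flat on a closed set $Z$. Let $\zeta$ be smooth off $Z$, with $\zeta$ and each of its derivatives bounded by a constant times a power of $1/\operatorname{dist}(\cdot,Z)$. Then $\zeta v$, extended by zero on $Z$, is smooth. Indeed, by Taylor's theorem every derivative of $v$ is locally $O(\operatorname{dist}(\cdot,Z)^m)$ for all $m$.

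Finally we recall Choquet-Bruhat's harmonic reduction [7]; see also [9, §10.2]. For a metric $g$ in coordinates $z$, set
$$W_\mu=-g_{\mu\alpha}\Box_gz^\alpha,\qquad \mathcal R[g]_{\alpha\beta}=-2\operatorname{Ric}_{\alpha\beta}+\nabla_\alpha W_\beta+\nabla_\beta W_\alpha .$$
Then $\mathcal R[g]=0$ is a wave system with $G=g^{-1}$, and $\mathcal R$ commutes with linear changes of coordinates. The next two statements are pointwise computations, so they remain valid at the edge of a hypersurface.

**(H1)** If $\mathcal R[g]=0$, then $\nabla^\alpha\nabla_\alpha W_\mu+\operatorname{Ric}_\mu{}^\alpha W_\alpha=0$. If moreover $W=0$ on a spacelike hypersurface whose fundamental forms satisfy the constraints, then $\partial W=0$ on it.

**(H2)** Let $h$, $k$ and a transversal vector field $n$ be given on a hypersurface in $\mathbb R^4$. There is exactly one set of Cauchy data for $g$ with unit normal $n$, fundamental forms $h,k$, and $W=0$ on the hypersurface.

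## 3. Two lemmas

In this section and in §§4.1–4.2, all statements refer to sufficiently small neighbourhoods of $0$. Write $z=(t,y,x)\in\mathbb R\times\mathbb R^2\times\mathbb R$ and $\sigma(t,y,x)=(t,y,-x)$. A *model corner* is a set
$$Q=\{x\ge0,\ t\ge f(y,x)\},\qquad f\text{ smooth near }0,\quad f(y,0)=0,\quad |\partial_xf(0)|<1 .$$
Its faces and edge are
$$\Sigma=\{x\ge0,\ t=f\},\qquad \mathcal T=\{x=0,\ t\ge0\},\qquad S=\{t=x=0\}.$$
We can choose constants $0<\theta<1<c$ with $|f|\le\theta|x|$ and $c\theta<1$.

Write $u\sim v$ if $u-v$ is flat on $S$. Given a constant matrix $J$ with $J^2=I$, put $u^\sigma=J(u\circ\sigma)$, and call $u$ *symmetric* if $u^\sigma=u$. For a tensor we choose $J$ so that $u^\sigma=\sigma^*u$. For a map $\phi$ into $\mathbb R^4$ we choose $J=\sigma$, so that $\phi^\sigma=\sigma\circ\phi\circ\sigma$.

**Lemma 1 (reflection at a corner).** *Let $P$ be a wave system with $P[u^\sigma]=P[u]^\sigma$. Let $u_0$ be smooth near $0$, with $G(0,u_0(0))=\eta$.*

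*(a) If $P[u_0]\sim0$ and $u_0^\sigma\sim u_0$, then $P[u]=0$ has a smooth symmetric solution near $0$ with the same Cauchy data on $\Sigma$ as $u_0$.*

*(b) Let $u,u'$ be smooth and symmetric near $0$, both with the Cauchy data of $u_0$ on $\Sigma$. If $P[u]=P[u']=0$ on $Q$, then $u=u'$ on $Q$.*

*Proof.* (a) By (A), solve $P[u_1]=0$ with the Cauchy data of $u_0$ on the whole graph $\{t=f\}$. By (C), $u_1\sim u_0$, and hence $u_1^\sigma\sim u_1$.

On $\{t=0\}$, take the Cauchy data of $u_1$ for $x\ge0$ and those of $u_1^\sigma$ for $x\le0$. They join smoothly because $u_1^\sigma\sim u_1$. Let $u$ be the solution with these data. Then $u^\sigma$ is a solution with the same data, so $u^\sigma=u$.

The solutions $u$ and $u_1$ have the same data on $\{t=0,\ x\ge0\}$. By (B) they agree on the wedge $\{c|t|\le x\}$, and by continuity so do their derivatives. This wedge contains $\Sigma$, since $c\theta<1$.

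(b) By symmetry, both functions solve the system on
$$\Omega=Q\cup\sigma Q=\{t\ge f(y,|x|)\}.$$
By (C) and symmetry, $u-u'$ is flat on $\partial\Omega=\Sigma\cup\sigma\Sigma$. Let $w$ equal $u-u'$ on $\Omega$ and $0$ elsewhere. It is smooth by (D), and it satisfies (2) near $0$.

Choose small $\tau,\delta>0$ with $c\theta(\tau+\delta)<\tau$. The cone with vertex $(\delta,0)$ and base in $\{t=-\tau\}$ is a neighbourhood of $0$. Its base misses $\Omega$, because $\theta|x|\le c\theta(\tau+\delta)<\tau$ there. By (B), $w=0$ in this cone. ∎

**Lemma 2 (the boundary is a mirror).** *Let $(M,g)$ be a formal solution and let $p\in S$. There are coordinates centred at $p$ in which $M$ is a model corner $Q$ and $g$ has a smooth extension satisfying*
$$g(0)=\eta,\qquad N=-\partial_x\ \text{ on }S,\qquad g^\sigma\sim g. \tag{3}$$
*If $(M,g)$ is a solution, the extension can be chosen symmetric.*

*Proof.* Extend $g$ and the two faces smoothly past $p$ in any way. On the extended $\mathcal T$ choose coordinates $(t,y)$, orthonormal at $p$, with $S=\{t=0\}$ and $\partial_t=e_0$ at $p$. Let $x$ be the inward arclength along the normal geodesics. In these Gaussian coordinates
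$$g=dx^2+\gamma_{ab}(t,y,x)\,dz^adz^b,\qquad (z^a)=(t,y).$$
At $p$ the inward normal of $S$ in $\Sigma$ is $-\nu=\cosh\omega\,\partial_x-\sinh\omega\,\partial_t$. So $M$ is a model corner, with $\partial_xf(0)=-\tanh\omega(p)$.

Let a dot denote $\partial_x$. The Gauss and Riccati equations give the standard formula
$$\operatorname{Ric}(g)_{ab}=-\tfrac12\ddot\gamma_{ab}+\operatorname{Ric}(\gamma)_{ab}+\tfrac12\gamma^{cd}\dot\gamma_{ac}\dot\gamma_{bd}-\tfrac14\gamma^{cd}\dot\gamma_{cd}\dot\gamma_{ab}. \tag{4}$$
Each term on the right contains an even number of $x$-derivatives, so this expression commutes with $x\mapsto-x$.

Let $q\in\mathcal T$ be a point at which $\operatorname{Ric}(g)$ and $\chi$ are flat. Then $\gamma$ and $\gamma\circ\sigma$ both make the right side of (4) flat at $q$. Their Cauchy data $(\gamma,\pm\dot\gamma)$ on $\{x=0\}$ agree to infinite order at $q$, since $\dot\gamma=-2\chi$ on that hypersurface. By (C) with $s=x$, the tensor $g^\sigma-g$ is flat at $q$. Taking $q\in S$ proves (3).

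For a solution, the same argument applies at every $q\in\mathcal T$. Off $\mathcal T$ write $(t,x)=r(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<2\pi$. Choose a smooth function $\zeta(\vartheta)$ with
$$\zeta=0\ \text{ for }\vartheta\le 3\pi/4,\qquad \zeta(2\pi-\vartheta)=1-\zeta(\vartheta).$$
Its $j$-th derivatives in $z$ are $O(r^{-j})$, and $r\ge\operatorname{dist}(\cdot,\mathcal T)$. By (D), the metric $g+\zeta\,(g^\sigma-g)$ is smooth. It is symmetric, and it equals $g$ on $Q$ because $Q\subset\{x\ge0,\ t\ge-x\}$. ∎

## 4. Proof of the theorem

### 4.1 Existence near a point of $S$

Take a formal solution $g_0$, in the coordinates of Lemma 2.

We first make the coordinates harmonic. By (A), solve $\Box_{g_0}\phi=0$ for a map $\phi$ into $\mathbb R^4$ with the Cauchy data of the identity map on $\{t=0\}$. The map $\phi^\sigma$ has the same data, and
$$\Box_{g_0}\phi^\sigma\sim\Box_{g_0^\sigma}\phi^\sigma=0.$$
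So $\phi^\sigma\sim\phi$ by (C). Also $\phi=\mathrm{id}$ and $d\phi=I$ on $S$. Hence $\phi_*g_0$ still satisfies (3), and $\phi(\Sigma)$ is again the spacelike face of a model corner. From now on $g_0$ denotes $\phi_*g_0$, and $Q,\Sigma,\mathcal T$ refer to this new model corner.

Now $W(g_0)=0$, so $\mathcal R[g_0]=-2\operatorname{Ric}(g_0)\sim0$. Lemma 1(a) gives a symmetric metric $g$ with $\mathcal R[g]=0$ and with the Cauchy data of $g_0$ on $\Sigma$. We check that $(Q,g)$ is a solution.

- *Initial data.* The metrics $g$ and $g_0$ induce the same $h$, $k$, $n$ and $\nu$.
- *Boundary.* Symmetry gives $g_{xa}=0$ and $\partial_xg_{ab}=0$ on $\{x=0\}$. So $\mathcal T$ is totally geodesic, with outward normal direction $-\partial_x$. It is timelike since $g(0)=\eta$. It has the angle $\omega$ by (3), since $g=g_0$ on $S$.
- *Einstein equations.* The covector $W=W(g)$ is symmetric, and on $\Sigma$ it equals $W(g_0)=0$. By (H1) it has zero Cauchy data on $\Sigma$ and solves a linear wave system that commutes with $\sigma^*$. Lemma 1(b) gives $W=0$ on $Q$. Hence $\operatorname{Ric}(g)=0$ on $Q$.

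### 4.2 Uniqueness near a point of $S$

We show that any solution is isometric, near the given point, to the solution $(Q,g)$ just constructed. By Lemma 2 we may write it as a model corner $(Q',g')$, where $g'$ is smooth and symmetric near $0$ and $g'(0)=\eta$. Let $\Sigma'$ be its spacelike face and $n'$ its normal.

Call a map $\phi$ into $\mathbb R^4$ *adapted* if:

- $\Box_{g'}\phi=0$;
- $\phi|_{\Sigma'}$ is the given identification $\Sigma'\to\Sigma$;
- $d\phi(n')=n$.

The last two conditions prescribe Cauchy data on $\Sigma'$. Extending these data smoothly past the edge and applying (A), we obtain an adapted map.

Every adapted map is a local diffeomorphism with $W(\phi_*g')=0$. By (H2),
$$\phi_*g'\text{ and }g\text{ have the same Cauchy data on }\Sigma,\qquad \mathcal R[\phi_*g']=0\ \text{ on }\phi(Q'). \tag{5}$$
So $\phi_*g'\sim g$ by (C).

Next we compare the two reflections. The map $\rho=\phi\circ\sigma\circ\phi^{-1}$ is an isometry of $\phi_*g'$, and $\sigma$ is an isometry of $g$. Both fix $S$ pointwise. Both solutions have the angle $\omega$, so $d\phi(N')=N$ along $S$ by (1). Thus $\rho$ and $\sigma$ have the same differential at each point of $S$, namely the orthogonal reflection that reverses $N$.

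An isometry satisfies
$$\partial_\alpha\partial_\beta\rho^\mu=\Gamma^\lambda_{\alpha\beta}\,\partial_\lambda\rho^\mu-(\Gamma^\mu_{\kappa\lambda}\circ\rho)\,\partial_\alpha\rho^\kappa\,\partial_\beta\rho^\lambda .$$
Its Taylor series at a fixed point is therefore determined by its differential and the Taylor series of the metric there. Hence $\rho\sim\sigma$, which means $\phi^\sigma\sim\phi$.

Apply Lemma 1(a) in the corner $Q'$, with $P=\Box_{g'}$ and $u_0=\phi$. It gives an adapted map that is exactly symmetric, and we now call this map $\phi$. It commutes with $\sigma$, so it preserves $\{x=0\}$. It also takes $\Sigma'$ to $\Sigma$ and $n'$ to $n$, so $\phi(Q')=Q$. The metric $\phi_*g'$ is symmetric and satisfies (5). By Lemma 1(b), $\phi_*g'=g$ on $Q$.

### 4.3 Patching

We now have existence, and uniqueness up to an isometry fixing $\Sigma$, near every point of $S$. Near interior points of $\Sigma$ these statements are Choquet-Bruhat's local theorem [7].

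Fix a vector field $X$ on $\Sigma$ with $X=-\nu\tanh\omega$ on $S$. For any solution over an open set $U\subset\Sigma$, define
$$E(s,q)=\exp_q\big(s(n+X)\big),\qquad q\in U,\quad s\ge0\text{ small}.$$
Along $S$ the vector $n+X=e_0/\cosh\omega$ is tangent to $\mathcal T$. Since $\mathcal T$ is totally geodesic, the geodesics starting on $S$ stay in $\mathcal T$. So $E$ takes faces to faces, and its differential is invertible at $s=0$. By the usual tubular neighbourhood argument, $E$ is a diffeomorphism from a neighbourhood of $\{0\}\times U$ in $[0,\infty)\times U$ onto a neighbourhood of $U$ in the solution.

An isometry fixing $\Sigma$ preserves $n+X$, so it intertwines the maps $E$ of the two solutions. Local uniqueness therefore says:

> Near each point $(0,q)$, the metric $E^*g$ is the same for all solutions.

For two solutions over all of $\Sigma$, it follows that $E'\circ E^{-1}$ is an isometry between neighbourhoods of $\Sigma$. This proves uniqueness.

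For existence, cover $\Sigma$ by open sets $U_j$ that carry solutions, and let $g_j$ be their pulled-back metrics. Take a locally finite partition of unity $\psi_j$ on $\Sigma$ with $\operatorname{supp}\psi_j\subset U_j$, and put $g=\sum_j\psi_jg_j$. Near $(0,q)$, only the finitely many $j$ with $q\in\operatorname{supp}\psi_j$ contribute. These $g_j$ coincide near $(0,q)$, so $g$ equals each of them there. Hence $g$ is a solution on $\{0\le s<\varepsilon(q)\}$ for some smooth positive function $\varepsilon$ on $\Sigma$. ∎

**Remark.** The dimension played no role. The proof also applies with a cosmological constant: use the corresponding constraints, and replace $\operatorname{Ric}(g)$ by $\operatorname{Ric}(g)-\lambda g$ in (iii), in the corner conditions and in $\mathcal R$. The extra term does not affect the parity of (4).

## Appendix. The corner conditions as written in [1]

This appendix only translates the hypothesis of [1] into the form used above.

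In [1, §§3.1–3.2] one takes the classical solution in the domain of dependence of $\Sigma$, and in it a slice $\Sigma_0$ with edge $S$ whose unit normal along $S$ is $e_0$. On $\Sigma_0$ one takes an orthonormal frame $e_0,\dots,e_3$, with $e_0$ normal to $\Sigma_0$ and $e_3=N$ on $S$. The frame is transported in parallel along the $e_0$-geodesics. Put $K_{ij}=g(\nabla_{e_i}e_0,e_j)$ and $\Gamma_{ijl}=g(\nabla_{e_i}e_j,e_l)$. The conditions stated in [1, Lemmas 3.1 and 3.4] are
$$e_0^mK_{A3}=e_0^m\Gamma_{A3B}=0\quad\text{on }S,\qquad A,B\in\{1,2\},\ m\ge0, \tag{6}$$
where the $e_0$-derivatives are computed from the data by means of the Einstein equations.

Assume (6). Near a point of $S$, extend $(h,k)$ smoothly across $S$, ignoring the constraints, and solve $\mathcal R[g_0]=0$ using (H2) and (A). By (H1), $W$ solves a linear wave system and has zero Cauchy data on $\Sigma$. So $g_0$ is the classical solution in the domain of dependence of $\Sigma$. By (C), $W$ and hence $\operatorname{Ric}(g_0)$ are flat on $S$. The derivatives in (6) are therefore the actual derivatives for $g_0$.

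Let $\mathcal T$ be swept out by the future $e_0$-geodesics of $g_0$ starting on $S$. The region between $\Sigma$ and $\mathcal T$ satisfies (i) and (ii). It remains to show that $\chi$ is flat on $S$.

Let $v$ be a defining function of $S$ in $\Sigma_0$, extended by $e_0v=0$. Then $v$ is a defining function of $\mathcal T$. Since $[e_0,e_A]=-\sum_jK_{Aj}e_j$,
$$e_0(e_Av)=-\sum_BK_{AB}\,e_Bv-K_{A3}\,e_3v,\qquad e_Av=0\ \text{ on }S.$$
By (6) and induction, $e_0^m(e_Av)=0$ on $S$ for all $m$. Thus along $\mathcal T$, up to errors that are flat on $S$, the vectors $e_0,e_1,e_2$ are tangent and $e_3$ is the unit normal. Up to such errors,
$$\chi(e_0,\cdot)=g_0(\nabla_{e_0}e_3,\cdot)=0,\qquad \chi(e_A,e_B)=\Gamma_{A3B}.$$
By (6), $\chi$ is flat on $S$. So this region, with the metric $g_0$, is a formal solution.
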